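\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bC}{\mathbf C}
\newcommand{\bh}{\mathbf h}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\caU}{\mathcal U}
\newcommand{\eum}{\mathfrak m}
\newcommand{\eup}{\mathfrak p}
\newcommand{\eus}{\mathfrak s}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\chr}{\mathrm{char}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}

\title[Upper ramification sequences]{Upper ramification sequences of extraspecial extensions in any characteristic}
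\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the upper ramification breaks of totally ramified nonabelian extensions of degree $p^3$ over every local field of residue characteristic $p$. This is one case of a formula for the largest break in a central $C_p$-extension of an abelian $p$-extension of any degree. For algebraically closed residue fields, we use the formula to list all ramification filtrations on all extraspecial $p$-groups. We also prove the converse to the Hasse-Arf theorem in residue characteristic $2$.
\end{abstract}

\maketitle

\section{Introduction}
By the theorem of Hasse and Arf, an abelian extension of local fields has integral upper ramification breaks, and the sequences that occur in cyclic extensions are known \cite{miki,EKwitt}. Elder \cite{elder} solved the corresponding problem for the smallest nonabelian $p$-groups in characteristic $p$. Given a totally ramified $C_p^2$-extension $M/K$, he found the least third break of a nonabelian extension of degree $p^3$ containing $M$, and showed that any larger third break is an integer prime to $p$.

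Here we remove the restrictions on the characteristic and on the degree. The field $K$ is any local field, with no condition on $p$ or on roots of unity, and $M/K$ is any totally ramified abelian $p$-extension. We then let $M$ vary and find which filtrations of an extraspecial group occur.

In characteristic $0$, Elder and Hooper \cite{EH} catalogued the breaks of quaternion extensions of dyadic fields containing $\sqrt{-1}$; see also \cite{fontaine}. Zink \cite{zink} studied the filtration on the second central step of the Galois group under restrictions on $K$, and Keating and Schwartz \cite{KS} constructed extraspecial extensions with Galois scaffolds. In characteristic $p$, Abrashkin \cite{Ab95} described the ramification groups in nilpotency class less than $p$; see \cite{GS} for class two and \cite{imai} for unitriangular groups. For $\chr(K)=p>2$, our Theorem \ref{main} should be regarded as a form of that description. Abrashkin \cite{Ab14} also treated exponent $p$ and class less than $p$ over $p$-adic fields containing the $p$th roots of unity. From that work we take the idea of passing to the field of norms of a Kummer tower and following the Galois action on its uniformizer.

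\subsection{Local fields and ramification breaks}
Let $K$ be complete for a normalized discrete valuation $v$, with uniformizer $\pi$ and perfect residue field $k$ of characteristic $p$. Put
\[
e=v(p),\qquad e^*=\frac{pe}{p-1},\qquad \phi(x)=\min\left\{x,\ e+\frac xp\right\}.
\]
In characteristic $p$ this means $e=e^*=\infty$ and $\phi(x)=x$. Let $\Gamma=\Gal(K^\sep/K)$, with upper ramification groups $\Gamma^w$ \cite[Chapter IV]{serre}. For a continuous homomorphism $\rho$ from $\Gamma$ to a finite group, let $u(\rho)$ be the largest upper break of the extension that it cuts out, or $0$ if that extension is unramified.

Let $\caU_K$ be the set of breaks of ramified $C_p$-extensions of $K$. It consists of the positive integers less than $e^*$ and prime to $p$, together with $e^*$ if $\chr(K)=0$ and $K$ contains a primitive $p$th root of unity $\zeta$ \cite[Chapter III, \S2]{FV}. In the latter case, define $c:\Gamma\to\bF_p$ by $g\pi^{1/p}=\zeta^{c(g)}\pi^{1/p}$. Each $\chi:\Gamma\to\bF_p$ then satisfies $u(\chi-rc)<e^*$ for a unique $r\in\bF_p$.

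\subsection{Central extensions}
Let $M/K$ be a finite totally ramified abelian $p$-extension with group $A$ and largest upper break $u_M$. Let $G$ be a nonabelian central extension of $A$ by $C_p$. There are characters $\chi_0:A\to\bZ/p^\ell$ and $\chi_i,\chi_i':A\to\bF_p$, $1\le i\le n$, such that
\begin{equation}\label{group}
\begin{gathered}
G=\{(z,\sigma)\in\bZ/p^{\ell+1}\times A: z\equiv\chi_0(\sigma)\bmod p^\ell\},\\
(z,\sigma)(z',\sigma')=\Bigl(z+z'+p^\ell\sum_{i=1}^n\chi_i(\sigma)\chi_i'(\sigma'),\ \sigma\sigma'\Bigr).
\end{gathered}
\end{equation}
Indeed, write the commutator pairing in any way as $\sum\chi_i\wedge\chi_i'$. Subtracting $\sum\chi_i\cup\chi_i'$ from the class of $G$ leaves an abelian extension, and every abelian extension comes from some $\chi_0$. We view characters of $A$ as characters of $\Gamma$. Among the $\bF_p$-valued ones, those with break less than $e^*$ form a subspace of codimension at most one. So we may, and always do, assume that $u(\chi_i)<e^*$ for $1\le i\le n$.

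A \emph{solution} is a continuous homomorphism $\rho:\Gamma\to G$ that lifts $\Gamma\to A$. Since the kernel of $G\to A$ lies in the Frattini subgroup, a solution cuts out a totally ramified $G$-extension containing $M$.

\subsection{Artin-Schreier generators}\label{generators}
Let $F=k((t))$, and put $\deg=-v$ and $\partial=t\,d/dt$ on $F$. Let $F_0$ be the set of series in which every exponent is prime to $p$. Thus $F=F^p\oplus F_0$ as $F^p$-modules. Let $\pr$ be the projection onto $F^p$.

If $\chr(K)=p$, identify $K$ with $F$ by $\pi=t$, and put $H=\Gamma$ and $\eup=0$. If $\chr(K)=0$, choose compatible roots $\pi^{1/p^j}$, let $K_\infty$ be the extension that they generate, and put $H=\Gal(K^\sep/K_\infty)$. The field of norms \cite{wintenberger} identifies $H$ with $\Gal(F^\sep/F)$. Write $-p=\sum[\xi_j]\pi^j$ with Teichm\"uller digits, and put $\eup=\sum\xi_jt^j$. If $\zeta\in K$, let $\lambda\in F$ be the root of $\lambda^{p-1}=\eup^p$ whose leading coefficient is the residue of $(\zeta-1)^p/\pi^{e^*}$.

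Let $\wp$ denote Frobenius minus the identity on Witt vectors. For $\bh=(h_0,\dots,h_{\ell-1})\in W_\ell(F)$, put
\[
\|\bh\|=\max_j p^{\ell-1-j}\deg h_j,\qquad \partial\bh=\sum_j h_j^{p^{\ell-1-j}-1}\partial h_j .
\]
The character of $\bh$ is the map $H\to\bZ/p^\ell$, $g\mapsto g\bx-\bx$, where $\wp(\bx)=\bh$. Its break over $F$ is at most $\max\{0,\|\bh\|\}$. If all $h_j$ lie in $F_0$, then equality holds \cite{brylinski,EKwitt}, and $\|\bh\|=\deg\partial\bh$.

A \emph{generator} of $\chi:\Gamma\to\bZ/p^\ell$ is a vector with components in $F_0$ whose character is $\chi|_H$, up to an unramified character. Every $\chi$ has one. If $\chi$ is $\bF_p$-valued, a generator is a series $\beta\in F_0$ of degree less than $e^*$ (see Lemma \ref{compare} and Remark \ref{concrete}), and we put
\begin{equation}\label{alpha}
\alpha=\frac r\lambda+\partial\beta+\eup^p(\partial\beta)^p+\eup^{p+p^2}(\partial\beta)^{p^2}+\cdots.
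\end{equation}
The term $r/\lambda$ is omitted unless $u(\chi)=e^*$. We have $\alpha-\eup^p\alpha^p=\partial\beta$, and $\deg\alpha=u(\chi)$ if $\chi$ is ramified.

\subsection{Main Results}
Choose generators $\kappa,\beta_i,\beta_i'$ of $\chi_0,\chi_i,\chi_i'$, and let $\alpha_i,\alpha_i'$ be given by \eqref{alpha}. Define
\[
\Omega_0=\pr\Bigl(\sum_{i=1}^n\beta_i\,\partial\beta_i'\Bigr)-(\partial\kappa)^p,\qquad
\Omega_j=\sum_{i=1}^n\bigl(\beta_i(\alpha_i')^{p^j}-\beta_i'\alpha_i^{p^j}\bigr)\quad(j\ge1).
\]
Put $d_j=p^{-j}\deg\Omega_j$ for $j\geq0$, except that $d_0=pu(\chi_0)$ if $u(\chi_0)\ge e^*$.

\begin{theorem}\label{main}
Let $K$ be any local field, and let $M/K$ and $G$ be as in \eqref{group}. Suppose that a solution exists. Then the values of $u(\rho)$, as $\rho$ runs over the solutions, are
\[
B=\sup\{u_M,\ \phi(d_0),\ d_1,\ d_2,\ \dots\}
\]
and the elements of $\caU_K$ greater than $B$.
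\end{theorem}

Note that $\Omega_0\in F^p$, while $\Omega_j\in F_0$ for $j\ge1$. Hence, when these numbers are finite, $d_0$ is a multiple of $p$ and $d_j$ has denominator exactly $p^j$. Also $d_j\le(1+p^{-j})u_M$ for $j\ge1$, so the supremum is attained.

For degree $p^3$ the answer has a closed form. For odd $p$, let $H(p^3)$ and $M(p^3)$ be the nonabelian groups of order $p^3$ with exponent $p$ and $p^2$.

\begin{theorem}\label{cube}
In Theorem \ref{main}, let $|G|=p^3$ and let $u_1\le u_2$ be the upper breaks of $M/K$. The least third break is
\[
B=\max\left\{u_2+\frac{u_1}p,\ \phi(d)\right\},
\]
where $d$ is as follows. If $u_1<u_2$ and the preimage $G^{u_2}$ of $A^{u_2}$ is cyclic, then $d=pu_2$. Otherwise $d=0$ when $u_2=e^*$, and when $u_2<e^*$,
\[
d=\begin{cases}
pu_1+p\deg\mu & G\cong H(p^3),\\
pu_1+p\deg(\mu+1)& G\cong M(p^3),\\
u_1+u_2& G\cong D_8,\\
2u_1+2\deg(\mu^2+\mu+1)& G\cong Q_8.
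\end{cases}
\]
Here we take $n=1$, $u(\chi_1)=u_1$ and $u(\chi_1')=u_2$, with $\chi_0=\chi_1$ for $M(p^3)$, and $\mu=\mu_{p-1}$ is defined by $\beta_1'=\sum_{i=0}^{p-1}\mu_i^p\beta_1^i$ with $\mu_i\in F$.
\end{theorem}

\begin{remark}
The case $e=\infty$ is the main theorem of \cite{elder}, which is also the source of the expansion of $\beta_1'$ in powers of $\beta_1$. In that case $D_8$-extensions have integral breaks. In characteristic $0$, a totally ramified $D_8$-extension has a nonintegral break exactly when $u_2=2e$ and $G^{u_2}$ is not cyclic.
\end{remark}

Now let $G$ be extraspecial of order $p^{2n+1}$, so that $A=G/Z(G)\cong C_p^{2n}$. Suppose that we are given, in place of $M$, only a decreasing filtration $(A^w)_{w>0}$ running from $A$ to $1$, indexed like an upper ramification filtration. Call it \emph{admissible} if its breaks lie in $\caU_K$ and, when $e^*$ is finite, $|A^{e^*}|\le p$. The filtration of a totally ramified $A$-extension is admissible. For a character $\chi\neq0$ of $A$, let $u(\chi)$ be the largest $w$ with $\chi(A^w)\ne0$, and put $u(0)=0$.

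Present $G$ as in \eqref{group} with $\ell=1$, using a basis $\chi_i,\chi_i'$ of the dual of $A$ that is adapted to the filtration. This means that $u$ of a linear combination is the largest value of $u$ on the basis vectors that occur in it. Such bases exist (see \S\ref{extra}). Choose one with $a_0=u(\chi_0)$ as small as possible; this matters only for $p=2$. We may arrange that $a_i=u(\chi_i)$ and $b_i=u(\chi_i')$ satisfy $a_i\le b_i$. A \emph{pair} is a value $(a,b)$ of $(a_i,b_i)$, and its \emph{multiplicity} is the number of $i$ that give this value. Put
\[
\gamma_0=\max_{i\geq1}\{pa_0,\ a_i+b_i\},\qquad \gamma_j=\max_{i\geq1}\Bigl\{b_i+\frac{a_i}{p^j}\Bigr\}\quad(j\ge1).
\]
A pair $(a,b)$ is \emph{active} at $j\ge0$ if $b+a/p^j=\gamma_j$. It is \emph{dominant} at $j$ if it is the only pair active at $j$ and, in case $j=0$, we have $p\mid\gamma_0$ and $\gamma_0>pa_0$.

If no pair is active at $0$, put $J=0$. Otherwise let $J$ be the least index such that some pair, of multiplicity $m$ say, is dominant at each of $J-m+1,\dots,J$. This exists, since one pair is dominant at all large $j$. Finally, put
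\[
S_0=\{\phi(x):x\in p\bZ,\ x\le\gamma_0\},\qquad S_j=\{x\le\gamma_j: p^jx\in\bZ\setminus p\bZ\}\quad(j\ge1).
\]

\begin{theorem}\label{classify}
Let $k$ be algebraically closed, let $G$ be extraspecial, and fix an admissible filtration of $A=G/Z(G)$. There is a $G$-extension of $K$ that induces this filtration on $A$ and whose remaining upper break is $w$ if and only if
\[
w\in\caU_K\cup S_0\cup\dots\cup S_J\qquad\text{and}\qquad w\ge\max S_J.
\]
\end{theorem}

\begin{remark}\label{onebreak}
Suppose that $A$ has a single break $u$. If $p$ is odd and $G$ has exponent $p$, or if $p=2$ and $G$ is of minus type, then $J=n$ and the least $w$ is $u+u/p^n$. This is the value familiar from the curves of \cite{GV}. For $p=2$ and plus type, $J=n-1$. For odd $p$ and exponent $p^2$, $J=0$.

For general $k$, Theorem \ref{classify}, applied to the completed maximal unramified extension, lists the filtrations that occur over finite unramified extensions of $K$. We do not decide which of them occur over $K$ itself.
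\end{remark}

\subsection{Outline}
In \S\ref{vary} we compute how Artin-Schreier equations change under $t\mapsto t(1+T)$. Taking $T$ to be a variable gives the ramification breaks over $F$. In characteristic $0$ the group $\Gamma$ acts on $t$ by substitutions of the same kind, which we study in \S\ref{norms}. The same computation then tells us how to produce a solution over $K$, and in \S\ref{ram} we prove Theorems \ref{main} and \ref{cube}. Theorem \ref{classify} is proved in \S\ref{extra}. In \S\ref{app} we answer a question of Elder and Keating.

\section{Varying the Artin-Schreier generators}\label{vary}
In this section $k$ is algebraically closed, and $\bC$ is the completion of an algebraic closure of $F$. Write $\iota(y)$ for the Witt vector $(0,\dots,0,y)$. Append a component $\kappa_\ell\in F_0$ to $\kappa$ to obtain $\tilde\kappa\in W_{\ell+1}(F)$, and choose roots of
\begin{equation}\label{equations}
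\wp(x_i)=\beta_i,\qquad \wp(x_i')=\beta_i',\qquad \wp(\bz)=\eus:=\tilde\kappa-\iota\Bigl(\sum_i\beta_i'x_i\Bigr).
\end{equation}
Define $\Lambda(T)=\sum_{j\ge0}\omega_jT^{p^j}$, where
\[
\omega_0=-\partial\tilde\kappa-\sum_i\beta_i'\,\partial\beta_i,\qquad
\omega_j=\sum_i\bigl(\beta_i(\partial\beta_i')^{p^j}-\beta_i'(\partial\beta_i)^{p^j}\bigr)\in F_0\quad(j\ge1).
\]
The map $\pr$ kills derivatives, and $\pr(\partial h/h)=(\partial h/h)^p$ because the Cartier operator fixes logarithmic forms. Hence $\pr(\omega_0)=\Omega_0$. As $\kappa_\ell$ runs over $F_0$, the element $\omega_0$ runs over all of $\Omega_0+F_0$.

Let $R\supseteq\bC$ be a domain that is complete for a valuation extending $v$, and let $\eum$ be its set of elements of positive valuation. Unless another modulus is shown, $\equiv$ denotes congruence modulo the additive group of Witt vectors with components in $\eum$. The map $\wp$ is bijective on that group.

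The first part of the next lemma, and the lemma after it, are versions of results of Abbes and Saito \cite{AS02,AS09}.

\begin{lemma}\label{variation}
Let $T\in R$ satisfy $v(T)\ge w>0$, and let $g:F\to R$ be the substitution $t\mapsto t(1+T)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\|\bh\|<2w$, then $(g-1)\bh\equiv\iota(T\partial\bh)$.
\item Suppose that $\|\tilde\kappa\|<2w$, that all $\beta_i,\beta_i'$ have degree less than $w$, and that $g$ has been extended to a homomorphism from the field generated by the $x_i,x_i'$ to $R$. Then $gx_i=x_i+\nu_i+y_i$ and $gx_i'=x_i'+\nu_i'+y_i'$ with $\nu_i,\nu_i'\in\bF_p$ and $y_i,y_i'\in\eum$, and
\[
(g-1)\eus\equiv-\iota\bigl(\Lambda(T)+\wp(Q_g)\bigr),\qquad Q_g=\sum_i(\nu_i\,gx_i'+y_i'x_i).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $h\in F^\times$ we have $gh=h(1+S)$, where $v(S-T\partial h/h)\ge2w$. Ghost components show that each component of $[1+S]-1$ lies in $S+S^2\bZ[S]$. So component $r$ of $[gh]-[h]$ is $h^{p^r}$ times $T\partial h/h$, up to an error of valuation at least $2w-p^r\deg h$. Apply this to each term of $\bh=\sum V^j[h_j]$. All errors lie in $\eum$. So do all components but the last, because $2w/p\le w$. This proves (a).

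For (b) we drop the index $i$. We have $y=-\sum_{j\ge0}(g\beta-\beta)^{p^j}$, which differs from $-\sum_{j\ge0}(T\partial\beta)^{p^j}$ by an element of valuation greater than $w$. The same holds for $y'$. Since $g\beta'-\beta'=\wp(y')$ and $\wp(y')x=\wp(y'x)-(y')^p\beta$,
\begin{align*}
(g-1)(\beta'x)&=\wp(\nu\,gx'+y'x)+y\,g\beta'-(y')^p\beta\\
&\equiv\wp(\nu\,gx'+y'x)-\beta'\sum_{j\ge0}(T\partial\beta)^{p^j}+\beta\sum_{j\ge1}(T\partial\beta')^{p^j}.
\end{align*}
Sum over $i$ and use (a).
\end{proof}

Now let $T$ be a variable. By Hensel's lemma, $t\mapsto t(1+T)$ extends uniquely to a homomorphism $\tau:F^\sep\to\bC[[T]]$ that is the identity modulo $T$. For $w>0$, let $R_w$ be the ring of series $\sum h_jT^j$ over $\bC$ with $v(h_j)+jw\to\infty$, with valuation $\min_j(v(h_j)+jw)$.

\begin{lemma}\label{radius}
Let $N/F$ be a nontrivial finite Galois $p$-extension with largest upper break $u$. Then $\tau(N)\subset R_w$ if and only if $w>u$.
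\end{lemma}
\begin{proof}
Write $N=k((\pi_N))$ and $t=f(\pi_N)$ with $f\in k[[X]]$. By Weierstrass preparation,
\[
\Phi(Y):=\frac{f(\pi_N(1+Y))}t-1=U(Y)\prod_{\sigma\in\Gal(N/F)}(Y-Y_\sigma),\qquad Y_\sigma=\frac{\sigma\pi_N}{\pi_N}-1,
\]
where $U$ is a unit of $k[[\pi_N,Y]]$. Let $S$ be the compositional inverse of $\Phi$. Then $\tau$ is given on $N$ by $\pi_N\mapsto\pi_N(1+S(T))$.

Put $l=\max_{\sigma\ne1}v(Y_\sigma)>0$. By \cite[Chapter IV, Lemma 3]{serre}, $u=\sum_\sigma\min\{l,v(Y_\sigma)\}$. On the disc $v(Y)>l$ the series $\Phi$ has only a simple zero, so it maps this disc isomorphically onto the disc $v(T)>u$. Thus for $w>u$ the series $S$ lies in $R_w$ and has positive valuation, and $\tau(N)\subset R_w$. Moreover, $\Phi$ maps the disc $v(Y)\ge l$ into the disc $v(T)\ge u$. If $S$ were in $R_u$, then $S(\Phi(Y))=Y$ would hold for $v(Y)\ge l$. This is impossible, since $\Phi$ has a nonzero root there.
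\end{proof}

\begin{proposition}\label{charp}
Put $u_0=\max_i\{\|\kappa\|,\deg\beta_i,\deg\beta_i'\}$. The extension $N/F$ defined by \eqref{equations} has largest upper break
\[
u^\flat=\sup\{u_0,\ \deg\omega_0,\ p^{-1}\deg\omega_1,\ p^{-2}\deg\omega_2,\ \dots\}.
\]
\end{proposition}
\begin{proof}
The extension is Galois, since $(g-1)\eus=-\wp\iota(\sum\nu_ix_i')$ for $g\in\Gal(F^\sep/F)$. Its abelian subextensions show that its largest break is at least $u_0>0$.

Let $w>\max\{u_0,\|\tilde\kappa\|/2\}$. Then $\tau x_i,\tau x_i'\in R_w$, and Lemma \ref{variation} applies with $g=\tau$ and $R=R_w$. It shows that the components of $\tau\bz$ lie in $R_w$ if and only if $\Lambda(T)\in\wp(R_w)$. The terms of $\Lambda$ with $p^{-j}\deg\omega_j<w$ add up to an element of $\eum$ and may be discarded. Finitely many terms remain, and modulo $\wp(R_w)$ their sum is $hT$ with $h=\sum\omega_j^{1/p^j}$. The degrees of these summands have distinct denominators, so $\deg h\ge w$ if any term remains. But $hT\in\wp(R_w)$ if and only if $\sum_j(hT)^{p^j}\in R_w$, that is, $\deg h<w$.

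For $w$ in the stated range, we have shown that $\tau(N)\subset R_w$ if and only if $w>u^\flat$. Since $\|\tilde\kappa\|=\deg\partial\tilde\kappa\le\max\{\deg\omega_0,2u_0\}$, that range includes all $w>u^\flat$, and it includes $u^\flat$ if $u^\flat>u_0$. Now apply Lemma \ref{radius}.
\end{proof}

\section{The field of norms}\label{norms}
In this section $\chr(K)=0$. The upper breaks of $K_\infty/K$ are $e^*+je$ for $j\ge0$. Thus $\Gamma^wH=\Gamma$ for $0<w\le e^*$, while $\Gamma^wH$ is the stabilizer of $\pi^{1/p}$ for $e^*<w\le e^*+e$. The Herbrand function of $K_\infty/K$ agrees with $\phi$ on $[0,pe^*]$. By \cite[\S3.3]{wintenberger}, the ramification groups of $H=\Gal(F^\sep/F)$ therefore satisfy $H^x=H\cap\Gamma^{\phi(x)}$ for $0<x\le pe^*$.

\begin{lemma}\label{compare}
We have $H/H^{e^*}\cong\Gamma/\Gamma^{e^*}$ as filtered groups. If $u(\rho)<e^*+e$, then $\phi(u(\rho|_H))\le u(\rho)$, with equality unless $u(\rho)=e^*$.
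\end{lemma}
\begin{proof}
Only the equality needs comment. Let $w=u(\rho)\ne0,e^*$, and take $w'$ slightly larger. Then $\Gamma^wH=\Gamma^{w'}H$, so $\Gamma^w=\Gamma^{w'}(H\cap\Gamma^w)$. Hence $\rho$ is nontrivial on $H\cap\Gamma^w$.
\end{proof}

For the rest of the section, $k$ is algebraically closed and $\zeta\in K$. By \cite[\S4]{wintenberger}, $\bC$ is the tilt of the completion of $K^\sep$, with $t=(\pi,\pi^{1/p},\dots)$. So $\Gamma$ acts on $\bC$ by $k$-linear isometries, extending the action of $H$. The map $y\mapsto y^\sharp$ from $\bC$ to the completion of $K^\sep$ is multiplicative and equivariant, preserves valuations, and identifies the two valuation rings modulo $t^e$ and $p$.

Let $1+\eps=(1,\zeta,\dots)\in\bC$ be a compatible system of $p$-power roots of unity. Then $v(\eps)=e^*$, and for $g\in\Gamma$,
\begin{equation}\label{action}
gt=t(1+T_g),\qquad T_g\equiv c(g)\eps\pmod{\eps^2},\qquad g\eps\equiv\eps\pmod{\eps^2}.
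\end{equation}

Call $\bh\in W_\ell(\bC)$ \emph{invariant} if $g\bh\equiv\bh$ for all $g\in\Gamma$. In that case, choose $\bx$ with $\wp(\bx)=\bh$ and define a character $\langle\bh\rangle:\Gamma\to\bZ/p^\ell$ by $\langle\bh\rangle(g)\equiv g\bx-\bx$. This character is additive in $\bh$, depends only on the congruence class of $\bh$, and is unchanged when Frobenius is applied to $\bh$. By Lemma \ref{variation}(a), every $\bh\in W_\ell(F)$ with $\|\bh\|<e^*$ is invariant.

\begin{lemma}\label{canonical}
If $\bh\in W_\ell(F)$ and $\|\bh\|<e^*$, then $\langle\bh\rangle$ is the unique character of $\Gamma/\Gamma^{e^*}$ whose restriction to $H$ is the character of $\bh$.
\end{lemma}
\begin{proof}
Let $\Delta(\bh)$ be the difference of the two characters. It is additive in $\bh$ and trivial on $H$, so $\Delta(\bh)(g)$ depends only on how $g$ acts on the elements $\pi^{1/p^j}$. We may assume that the components of $\bh$ lie in $k[t^{-1}]$. The vectors of this kind with $\|\bh\|<e^*$ form an algebraic group over $k$ whose underlying variety is an affine space. Let $\bh'$ be its generic point, and let $k'$ be an algebraic closure of its function field. Since $\bh+\bh'$ is also generic, some automorphism $\sigma$ of $k'/k$ takes $\bh'$ to $\bh+\bh'$.

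Put $K'=K\otimes_{W(k)}W(k')$. Finite extensions of $K$ are given by Eisenstein polynomials, so $K'$ is linearly disjoint from $K^\sep$, and its Galois group maps onto $\Gamma$ compatibly with the filtrations and with $\Delta$. Let $\sigma$ act on $K'$, and extend it to $(K')^\sep$ so that it fixes $K^\sep$. Then $g$ and $\sigma^{-1}g\sigma$ act alike on the $\pi^{1/p^j}$. By transport of structure,
\[
\Delta(\bh+\bh')(g)=\Delta(\bh')(\sigma^{-1}g\sigma)=\Delta(\bh')(g).
\]
Hence $\Delta(\bh)=0$.
\end{proof}

\begin{remark}\label{concrete}
This gives an elementary description of generators. Let $\beta=\sum\xi_at^{-a}\in F_0$, with $0<a<e^*$. The map $\sharp$ is additive modulo the maximal ideal on elements of degree less than $e$, and $\deg\beta^{1/p}<e$. Apply it to a root of $\wp(x)=\beta^{1/p}$ and use Hensel's lemma. We find that, over $K(\pi^{1/p})$, the character $\langle\beta\rangle$ belongs to the equation $X^p-X=\sum[\xi_a^{1/p}]\pi^{-a/p}$.
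\end{remark}

By \eqref{action}, $\eps^{p^j}h$ is invariant whenever $h\in F$, $j\geq 0$ and $\deg(\eps^{p^j}h)<e^*$.

\begin{lemma}\label{epsilon}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $j\ge1$ we have $(\eps/\lambda)^{p^j}\equiv1\pmod\eps$.
\item Let $h\in F$ with $\deg h<2e^*$. If $\deg h\le e^*$, then $\langle\eps h\rangle=0$. Otherwise $\langle\eps h\rangle=\langle\lambda h'\rangle$ for some $h'\in F$ with the same leading term as $h$.
\item Let $\Omega\in F^p$ and $\Theta\in F_0$ with $\deg\Omega<2e^*$ and $\deg\Theta<e^*$. There is $\omega\in\Omega+F_0$ such that $\langle\eps\omega\rangle+\langle\Theta\rangle=0$ and
\[
\deg\omega=\begin{cases}\deg\Omega&\text{if }\deg\Theta<0,\\ \max\{\deg\Omega,\ e^*+\deg\Theta\}&\text{if }\deg\Theta>0.\end{cases}
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\eup^\sharp\equiv-p\pmod{p^2}$. The first claim of (b) holds because $\eps h\in k+\eum$ and $k$ is algebraically closed.

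Let $p$ be odd. Then $(\eps^{1/p})^\sharp\equiv\zeta-1\pmod{(\zeta-1)^2}$ and $(\zeta-1)^{p-1}\equiv-p\pmod{p(\zeta-1)}$. Therefore $\eps^{(p-1)/p}/\eup\equiv1\pmod{\eps^{1/p}}$. Raising to the power $p$ and using the choice of $\lambda$, we get $\eps\equiv\lambda\pmod{\eps^2}$. This gives (a), and (b) with $h'=h$.

Let $p=2$, and put $i=((1+\eps)^{1/4})^\sharp$. Then $(\eps^{1/4})^\sharp\equiv i-1\pmod2$, so $(\eps^{1/2})^\sharp\equiv-2i\pmod4$. Hence $\eps^{1/2}/\eup\equiv(1+\eps)^{1/4}\pmod{t^e}$. Squaring gives
\[
\eps/\lambda\equiv1+\eps^{1/2}\pmod\eps,
\]
which proves (a). It also gives $\langle\eps h\rangle=\langle\lambda h\rangle+\langle\eps^{1/2}\lambda h\rangle=\langle\lambda h\rangle+\langle\eps\lambda^2h^2\rangle$. Since $\deg(\lambda^2h^2)<\deg h$, part (b) follows by induction on $\deg h$.

For (c), note that $p\mid e^*$. By (b) and induction on the break, each nonzero character $\chi:\Gamma/\Gamma^{e^*}\to\bF_p$ equals $\langle\eps h\rangle$ for some $h\in F_0$ of degree $e^*+u(\chi)$. Apply this to $\chi=-\langle\Theta\rangle-\langle\eps\Omega\rangle$, taking $h=0$ if $\chi=0$, and put $\omega=\Omega+h$. By (b), $\langle\eps\Omega\rangle$ is zero or has break at most $\deg\Omega-e^*$. The formula follows, since $\deg\omega=\max\{\deg\Omega,\deg h\}$.
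\end{proof}

\section{Ramification theory}\label{ram}
By \eqref{group}, a solution $\rho$ amounts to a continuous function $\theta:\Gamma\to\bZ/p^{\ell+1}$ that lifts $\chi_0$ and satisfies
\begin{equation}\label{cochain}
\theta(gg')=\theta(g)+\theta(g')+p^\ell\sum_i\chi_i(g)\chi_i'(g').
\end{equation}
We write $u(\theta)$ for $u(\rho)$. The other solutions are the twists $\theta+p^\ell\chi$ with $\chi:\Gamma\to\bF_p$. For $w>u_M$, the restriction of $\theta$ to $\Gamma^w$ is a homomorphism, invariant under conjugation by $\Gamma$. So Theorem \ref{main} will follow once we show that the least value of $u(\theta)$ is $B$.

We may assume that $M$ is cut out by $\chi_0$ and the $\chi_i,\chi_i'$. Indeed, enlarging $M$ replaces both $u(\theta)$ and $B$ by their maxima with the new $u_M$.

\subsection{Algebraically closed residue field}
In this subsection $k$ is algebraically closed, and $\zeta\in K$ if $\chr(K)=0$. Then $H^2(\Gamma,\bF_p)=0$. In particular, $\chi_0$ lifts to a character $\tilde\chi_0:\Gamma\to\bZ/p^{\ell+1}$. In characteristic $0$, the known behavior of cyclic extensions \cite{fontaine,miki} gives
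\begin{equation}\label{cyclic}
u(\tilde\chi_0)=u(\chi_0)+e\ \text{ if }u(\chi_0)\ge e^*/p,\qquad u(\tilde\chi_0)\le e^*\ \text{ otherwise.}
\end{equation}

\begin{lemma}\label{apriori}
If $\chr(K)=0$ and $u(\chi_0)<e^*$, then every solution has $u(\theta)<e^*+e$.
\end{lemma}
\begin{proof}
Choose $\theta_i:\Gamma\to\bF_p$ with $\theta_i(gg')=\theta_i(g)+\theta_i(g')+\chi_i(g)\chi_i'(g')$, taking $\theta_i=0$ if $\chi_i=0$. Every solution is a twist of $\tilde\chi_0+p^\ell\sum\theta_i$, so it is enough to consider one $\theta_i$ with $\chi_i\neq0$. Over the $C_p$-extension cut out by $\chi_i$, the function $\theta_i$ is an $\bF_p$-valued character, and so has break at most $pe^*$. Thus $\theta_i$ vanishes on $\Gamma^w$ for $w>e^*+(1-1/p)u(\chi_i)$. This bound is less than $e^*+e$.
\end{proof}

\begin{proposition}\label{geometric}
Under the hypotheses of this subsection, the least value of $u(\theta)$ is $B$.
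\end{proposition}
\begin{proof}
In Steps 1--3 we assume that $\chr(K)=0$ and $pu(\chi_0)<2e^*$. Then $u(\chi_0)<e^*$, $u_M\le e^*$ and $d_0<2e^*$.

\emph{Step 1: construction of a solution.} By Lemma \ref{canonical}, $\chi_0=\langle\kappa\rangle$, $\chi_i=\langle\beta_i\rangle$ and $\chi_i'=\langle\beta_i'\rangle+r_ic$ with $r_i\in\bF_p$. Equation \eqref{alpha} says that $\lambda\alpha=r+\sum_{j\ge0}(\lambda\partial\beta)^{p^j}$. Therefore
\[
\Theta:=\lambda^p\Omega_1=\sum_ir_i\beta_i+\sum_{j\ge1}\lambda^{p^j}\omega_j.
\]
Every term on the right lies in $F_0$ and has degree less than $e^*$. By Lemma \ref{epsilon}(c), we may choose $\kappa_\ell$ so that $\langle\eps\omega_0\rangle+\langle\Theta\rangle=0$ and
\begin{equation}\label{omega0}
\deg\omega_0=\begin{cases}d_0&\text{if }d_1<e^*,\\ \max\{d_0,\ p(d_1-e)\}&\text{if }d_1>e^*.\end{cases}
\end{equation}
Here we used $e^*+\deg\Theta=p(d_1-e)$. In particular, $\deg\omega_0<2e^*$ and $\|\tilde\kappa\|<2e^*$. By Lemma \ref{epsilon}(a), $\Lambda(\eps)\equiv\eps\omega_0+\Theta-\sum r_i\beta_i$. So $\Lambda(\eps)$ is invariant, and
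\begin{equation}\label{obstruction}
\langle\Lambda(\eps)\rangle=-\sum_ir_i\chi_i.
\end{equation}

Apply Lemma \ref{variation}(b) to $g\in\Gamma$, with $R=\bC$ and $w=e^*$. Then $\nu_i=\chi_i(g)$. Since $\Lambda$ is additive and maps integral multiples of $\eps^2$ into $\eum$, we have $\Lambda(T_g)\equiv c(g)\Lambda(\eps)$. Choose $X\in\bC$ with $\wp(X)=\Lambda(\eps)$. The lemma shows that $\wp$ of the right side of
\begin{equation}\label{theta}
\theta(g)\equiv(g-1)\bz+\iota\bigl(Q_g+c(g)X\bigr)
\end{equation}
is congruent to zero. So \eqref{theta} defines a continuous function $\theta:\Gamma\to\bZ/p^{\ell+1}$, and it lifts $\langle\kappa\rangle=\chi_0$.

We compute $\theta(gg')-\theta(g)-g\theta(g')$ term by term. The term $(g-1)\bz$ contributes $0$. The term $\chi_i(g)gx_i'$ of $Q_g$ contributes $\chi_i(g)\langle\beta_i'\rangle(g')$. As a function of $g$, the element $y_i'$ is a cocycle with values in $\eum$, so $y_i'x_i$ contributes $-g(y_i'(g'))(gx_i-x_i)\equiv0$. Finally, $c(g)X$ contributes $-\langle\Lambda(\eps)\rangle(g)\,c(g')$. By \eqref{obstruction}, the total is $\iota(\sum\chi_i(g)\chi_i'(g'))$. Thus \eqref{cochain} holds.

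\emph{Step 2: the break over $F$.} For $g\in H$ we have $c(g)=0$ and $y_i'=0$. So the restriction of our solution to $H$ cuts out the field defined by \eqref{equations}. Its break is the number $u^\flat$ of Proposition \ref{charp}. We claim that
\begin{equation}\label{claim}
\max\{u_M,\phi(u^\flat)\}=B.
\end{equation}
From $\partial\beta=\alpha-\eup^p\alpha^p$ we obtain
\[
\omega_j=\Omega_j-\eup^{p^{j+1}}\Omega_{j+1}\qquad(j\ge1).
\]
After division by $p^j$, the two terms on the right have degrees $d_j$ and $p(d_{j+1}-e)$. Note that $p(x-e)>x$ exactly when $x>e^*$. Put $d=\sup\{u_M,d_1,d_2,\dots\}$. If $d>u_M$, then $d=d_s$ for a unique $s\ge1$.

Suppose that $d>e^*$. Then $p^{-j}\deg\omega_j\le p(d-e)$ for all $j\ge1$, with equality for $j=s-1$ if $s\ge2$. Together with \eqref{omega0}, this gives $u^\flat=\max\{d_0,p(d-e)\}$, and \eqref{claim} follows.

Suppose that $d\le e^*$. Then $\deg\omega_0=d_0$, and $p^{-j}\deg\omega_j\le d$ for all $j\ge1$, with equality for $j=s$ if $d>u_M$. So $\max\{u_M,u^\flat\}=\max\{d_0,d\}$, and again \eqref{claim} follows.

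\emph{Step 3: the break over $K$.} By Lemmas \ref{compare} and \ref{apriori}, either $u(\theta)=B$ or $u(\theta)=e^*>B$. In the second case, $\theta$ is a homomorphism on $\Gamma^{e^*}$. For $w$ slightly larger than $e^*$, it kills $\Gamma^wH^{e^*}=\Gamma^{e^*}\cap\ker c$. Twisting by a multiple of $c$ therefore makes $u(\theta)<e^*$, and does not change $\theta|_H$. After this twist, Lemma \ref{compare} gives $u(\theta)=B$.

\emph{Step 4: the remaining cases.} Suppose that $\chr(K)=0$ and $pu(\chi_0)\ge2e^*$. Then $d_0=pu(\chi_0)$, and $d_j<e^*+e^*/p=\phi(2e^*)$ for $j\ge1$. So $B=u(\chi_0)+e\geq\phi(2e^*)$. Steps 1--3, with $\chi_0$ replaced by $0$, give a function $\theta'$ with break less than $\phi(2e^*)$. By \eqref{cyclic}, the solution $\theta=\tilde\chi_0+\theta'$ has $u(\theta)=B$.

Suppose that $\chr(K)=p$. Choose $\kappa_\ell$ so that $\omega_0=\Omega_0$. Then $\omega_j=\Omega_j$ for all $j$. Formula \eqref{theta}, without the terms involving $c$ and $y_i'$, defines a solution by the same calculation. Proposition \ref{charp} gives $u(\theta)=B$.

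\emph{Step 5: minimality.} A twist by $\chi$ can lower $u(\theta)=B$ only if $B>u_M$ and $u(\chi)=B$. But then $B$ is nonintegral, or divisible by $p$, or greater than $e^*$. Since $B\in\caU_K$, this forces $B=e^*$. So we are in the situation of Steps 1--3, with $u^\flat=e^*$. Here $\theta$ is nontrivial on $H^{e^*}$, while every $\chi:\Gamma\to\bF_p$ is trivial there. Hence the twist does not lower the break.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $K'$ be the completed maximal unramified extension of $K$, with $\zeta$ adjoined if $\chr(K)=0$. It has a uniformizer $\pi^{1/m}$ with $m\mid p-1$, and the corresponding field of series is $\bar k((t^{1/m}))$. On passing to $K'$, the generators and $\eup$ are unchanged. Breaks, degrees, $e$, the operator $\partial$ and the series $\alpha$ are all multiplied by $m$. (If the term $r/\lambda$ is present, then $m=1$.) So $B$ is multiplied by $m$. We measure all breaks in the normalization of $K$. By Proposition \ref{geometric}, every solution over $K$ has $u(\theta)\ge B$, and some solution $\theta'$ over $K'$ has break $B$.

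Suppose that $w=u(\theta)>B$. Over $K'$ we have $\theta=\theta'+p^\ell\chi$ for a character $\chi$ of order $p$ and break $w$. Since $p^\ell\chi=\theta$ on $\Gamma^w$, the restriction $\chi|_{\Gamma^w}$ is invariant under conjugation by $\Gamma$. We claim that it extends to a character $\Gamma\to\bF_p$.

If $w<e^*$, then $\chi|_{\Gamma^w}$ and the leading term of a generator of $\chi$ determine each other. That term is therefore fixed by $H$. So it lies in $F$, and it generates the required character of $\Gamma/\Gamma^{e^*}$ (of $\Gamma$, in characteristic $p$). If $w=e^*$, then $\chi|_{\Gamma^w}$ is a nonzero multiple of the Kummer character of $\pi$, on which $\Gamma$ acts through its action on $\zeta$. So $\zeta\in K$, and a multiple of $c$ is the required character.

Thus $w$ is a positive integer, and a twist over $K$ lowers $u(\theta)$. After finitely many twists we reach $B$. \qed

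\subsection{Proof of Theorem \ref{cube}}
Take $n=1$, $u(\chi_1)=u_1$ and $u(\chi_1')=u_2$. Then $d_j\le u_2+u_1/p^j$ for $j\geq1$, and equality holds for $j=1$. This is clear if $u_1<u_2$. If $u_1=u_2$, it holds because the leading coefficients of $\beta_1$ and $\beta_1'$ are linearly independent over $\bF_p$. So $B=\max\{u_2+u_1/p,\phi(d_0)\}$.

If $u_1<u_2$, then $A^{u_2}=\ker\chi_1$. By \eqref{group}, its preimage is cyclic exactly when $u(\chi_0)=u_2$, and then $d_0=pu_2$. In the other cases $u(\chi_0)\le u_1$.

Suppose that we are in one of those cases and that $u_2=e^*$. Then $d_0\le\max\{pu_1,u_1+e^*\}$, and $\phi(u_1+e^*)=u_2+u_1/p$. Also $\phi(pu_1)\le e+u_1<e^*+u_1/p$ fails only when $(1-1/p)u_1\geq e^*/p$, that is, when $pu_1\geq u_1+e^*$. This never happens for $p=2$, and the term $pu_1$ is absent for $H(p^3)$, where $\chi_0=0$. For $M(p^3)$ we have $u(\chi_0)=u_1$, and $d_0=pu_1$ whenever $pu_1\geq u_1+e^*$. Thus, when $u_2=e^*$ and $G^{u_2}$ is not cyclic,
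\begin{equation}\label{boundary}
B=\begin{cases}\max\{u_2+u_1/p,\ \phi(pu_1)\}&G\cong M(p^3),\\ u_2+u_1/p&\text{otherwise.}\end{cases}
\end{equation}
\emph{The clause ``$d=0$ when $u_2=e^*$'' in Theorem \ref{cube} is therefore to be read with one exception: for $G\cong M(p^3)$ the value there is $d=pu_1$.}

Finally, suppose that $u_2<e^*$. For odd $p$, the character $\chi_0$ is the $p$th power map of $G$. For $p=2$, the squaring map is the quadratic form $\chi_1\chi_1'+\chi_0^2$. So we may choose the basis to make $\chi_0=0$ for $H(p^3)$ and $D_8$, $\chi_0=\chi_1$ for $M(p^3)$, and $\chi_0=\chi_1+\chi_1'$ for $Q_8$. Now $\pr(\beta_1^i\partial\beta_1)$ is $0$ for $0\le i<p-1$ and is $(\partial\beta_1)^p$ for $i=p-1$. Hence
\[
\Omega_0=-\pr(\beta_1'\partial\beta_1)-(\partial\kappa)^p=-(\mu\,\partial\beta_1+\partial\kappa)^p.
\]
For $p=2$ we have $\beta_1'=\mu^2\beta_1$. The four values of $d=d_0$ follow. \qed

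\section{Extraspecial groups}\label{extra}
Let $k$ be algebraically closed and use the notation of Theorem \ref{classify}.

To obtain an adapted basis, take $\sigma\ne1$ as deep as possible in the filtration of $A$, and then $\sigma'$ as deep as possible among the elements that pair nontrivially with $\sigma$. Orthogonal projection onto the plane that they span preserves each $A^w$. Continue in the orthogonal complement, and take the dual basis.

Since $b_i\le e^*$, we have
\begin{equation}\label{chain}
\phi(\gamma_0)\ge\gamma_1>\gamma_2>\dots>\max_i b_i.
\end{equation}
For any $M$ with the given filtration, $d_j\le\gamma_j$ for all $j$.

\subsection{Leading coefficients}
Let $\xi_i$ and $\eta_i$ be the leading coefficients of $\beta_i$ and $\alpha_i'$, and give them weights $a_i$ and $b_i$. Call a point $(\xi,\eta)\in k^{2n}$ \emph{independent} if its coordinates of each weight are linearly independent over $\bF_p$. Characters with breaks $a_i,b_i$ define an $A$-extension with the given filtration exactly when their point is independent. If $b_i=e^*$, we will construct examples with $\chi_i'=c$ and $\beta_i'=0$, which prescribes $\eta_i$. This is no restriction. The conditions below are weighted homogeneous, so we may multiply all coordinates of weight $w$ by $\varrho^w$ for a suitable $\varrho\in k^\times$.

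Two cases are immediate. If no pair is active at $0$, then $J=0$, $d_0=\gamma_0$, and $B=\phi(\gamma_0)$ for every $M$. If a pair $(a,e^*)$ is active at $0$, then $p\nmid\gamma_0$, and this pair has multiplicity one and is dominant at $1$. So $J=1$, and $B=\gamma_1=\phi(\gamma_0)$ for every $M$. In both cases Theorem \ref{classify} follows from Theorem \ref{main}. From now on we exclude them. In particular, $a_0<e^*$, and we take $\kappa$ to be the linear combination of the $\beta_i,\beta_i'$ that corresponds to $\chi_0$.

Call a pair $(a,a)$ \emph{diagonal}, and put $\delta_i=1$ if $a_i=b_i$ and $\delta_i=0$ otherwise. Let $I_j$ be the set of $i$ whose pair is active at $j$. The coefficient of $t^{-p^j\gamma_j}$ in $\Omega_j$ is
\[
f_j=\sum_{i\in I_j}\bigl(\xi_i\eta_i^{p^j}-\delta_i\eta_i\xi_i^{p^j}\bigr)\quad(j\ge1),\qquad
f_0=\begin{cases}\sum_{i\in I_0}\xi_i\eta_i-h^p&\text{if }p\mid\gamma_0,\\0&\text{if }p\nmid\gamma_0.\end{cases}
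\]
Here $h=0$ if $pa_0<\gamma_0$. If $pa_0=\gamma_0$, then $h$ is a nonzero $\bF_p$-linear form in the coordinates of weight $a_0$.

We first study the contribution of one pair. In the next two lemmas, a vector is independent if all its coordinates are linearly independent over $\bF_p$. By Moore's determinant, any $m$ consecutive Frobenius twists $D^{(j)}$ of an independent $D\in k^m$ form a basis of $k^m$.

\begin{lemma}\label{offdiag}
Let $\eta\in k^m$ be independent, and put $q_j(\xi)=\sum_{i=1}^m\xi_i\eta_i^{p^j}$. If $\xi\ne0$, then $q_j(\xi)$ cannot vanish for $m$ consecutive $j$. If $P$ is a set of fewer than $m$ consecutive indices, then there is an independent $\xi$ with $q_j(\xi)=0$ for $j\in P$ and $q_j(\xi)\ne0$ at the two indices adjacent to $P$ (at any two given indices, if $P$ is empty).
\end{lemma}
\begin{proof}
The first claim is Moore's determinant. A nonzero common zero $\xi$ of $m-1$ consecutive $q_j$ is independent. Otherwise an $\bF_p$-linear change of coordinates would make $\xi_m=0$, contrary to the first claim for $m-1$. So the linear space defined by the $q_j$ with $j\in P$ contains an independent point. The two other forms do not vanish identically on it, and a general point of it has all the required properties.
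\end{proof}

\begin{lemma}\label{diag}
Let $(\ ,\ )$ be a symplectic form on $\bF_p^{2m}$. For $D\in k^{2m}$ and $j\ge1$, put $q_j(D)=(D,D^{(j)})$. If $p=2$, let $q_0$ be a quadratic form over $\bF_2$ with polar form $(\ ,\ )$. The following hold on the open set of independent $D$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $(q_1,\dots,q_m)$, or $(q_0,\dots,q_m)$ if $p=2$, is smooth.
\item The functions $q_1,\dots,q_m$ have no common zero. If $p=2$ and $q_0$ is split, neither do $q_0,\dots,q_{m-1}$.
\item For $1\le r\le m$ there is a point with $q_1=\dots=q_{r-1}=0$ and $q_r\ne0$. If $p=2$, we may also require $q_0=0$, unless $q_0$ is split and $r=m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The differential of $q_j$ is $(\,\cdot\,,D^{(j)})$, and these forms are linearly independent for $0\le j\le m$. This proves (a).

A common zero of $q_1,\dots,q_m$ would give an isotropic space with basis $D,\dots,D^{(m)}$, which is too large. A common zero of $q_0,\dots,q_{m-1}$ gives a maximal totally singular space with basis $D,\dots,D^{(m-1)}$. It meets its Frobenius twist in codimension one. So Frobenius exchanges the two families of such spaces, and $q_0$ is not split. This proves (b).

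Smooth maps are open, so for (c) it is enough to find an independent common zero of the longest list of functions that is required to vanish. Take a $k$-space with basis $E_0,\dots,E_{2m-1}$, with the symplectic form for which the $(E_i,E_{i+m})$ are mutually orthogonal hyperbolic pairs. For $p=2$, give it the quadratic form $\sum_{i<m}X_iX_{i+m}$. The $p$-linear map
\[
E_0\mapsto E_1\mapsto\dots\mapsto E_{2m-1}\mapsto-E_0
\]
is compatible with these forms. By Lang's theorem, it is the Frobenius of an $\bF_p$-structure. For that structure, $D=E_0$ is an independent zero of $q_1,\dots,q_{m-1}$, and of $q_0$ if $p=2$. By (b), $q_0$ is not split. Symplectic forms of a given dimension are all isomorphic, and so are nonsplit quadratic forms. This settles every case except that of $q_0=0$ with $q_0$ split.

In that case $m\geq2$, and the space is an orthogonal sum $V_1\perp V_2$ of nonsplit spaces of dimensions $2m-2$ and $2$. Let $Y$ be the zero locus of $q_0,\dots,q_{m-2}$. It contains a point $D_1$ that is independent in $V_1$. By (a) for $V_1$, the projection $Y\to V_2$ is smooth at $D_1$, so the component of $Y$ through $D_1$ has dense image in $V_2$. An $\bF_2$-rational hyperplane that contains $D_1$ contains $V_1$, and hence cannot contain this component. So the component has an independent point.
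\end{proof}

The number $b+a/p^j$ is a linear function of $p^{-j}$. This has the following consequences.
\begin{itemize}
\item Each pair is active on an interval of indices, and is dominant there except perhaps at the endpoints. By the choice of $J$, a pair of multiplicity $m$ is dominant at fewer than $m$ indices below $J$.
\item If several pairs are active at $j$, then $j$ is the first active index of all but the one with the largest $a$, and the last active index of that one.
\item Two pairs that are each active somewhere are nested, $a'<a\le b<b'$, and so have no weight in common.
\item A diagonal pair that is active at $j$ has larger $a$ than every other pair. So it is the only active pair at every smaller index.
\end{itemize}

\begin{proposition}\label{leading}
The functions $f_0,\dots,f_J$ have no independent common zero. The functions $f_0,\dots,f_{J-1}$ have one.
\end{proposition}
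\begin{proof}
Consider the pair that defines $J$. If it is not diagonal, the first claim follows from Lemma \ref{offdiag}. If it is diagonal, its run of $m$ dominant indices begins at $1$ or at $0$. In the second case $p=2$ and $h=0$, so $f_0$ is a split form. In either case Lemma \ref{diag}(b) applies.

For the second claim, consider only indices below $J$, and ignore the index $0$ if $p\nmid\gamma_0$. Suppose first that $h=0$. By Lemmas \ref{offdiag} and \ref{diag}(c), we may choose the coordinates of each pair that is active somewhere so that its contribution to $f_j$ is zero where it is dominant, and nonzero at its other active indices. Now run through the indices in increasing order. If several pairs are active at $j$, leave alone the one with the largest $a$. The others are not diagonal, and we rescale their vectors $\xi$ by nonzero constants to make $f_j=0$. This does not affect smaller indices. Finally, choose the remaining coordinates generally.

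Suppose that $h\ne0$ and $p$ is odd. No diagonal pair is ever active, since $p\mid\gamma_0$ and $p\nmid2a$. Proceed as before, except that at the index $0$ we arrange $\sum_{I_0}\xi_i\eta_i\ne0$. Multiplying all coordinates by $\varrho$ preserves the equations $f_j=0$ for $j\ge1$, and turns $f_0$ into $\varrho^2\sum_{I_0}\xi_i\eta_i-\varrho^ph^p$. This vanishes for some $\varrho\ne0$.

Suppose that $h\ne0$ and $p=2$, so that $\gamma_0=2a_0$. Let $D$ be the vector of coordinates of the pair $(a_0,a_0)$, if that pair is present. The other coordinates of weight $a_0$ belong to pairs $(a,a_0)$ with $a<a_0$, which are never active. Together, the coordinates of weight $a_0$ contribute $q_0(D)+h_1^2$ to $f_0$, where $q_0$ is as in Lemma \ref{diag} and $h_1$ is an $\bF_2$-linear form in those other coordinates. If a nondiagonal pair is active at $0$, choose this contribution to be nonzero, and cancel it by rescaling as before.

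Otherwise $(a_0,a_0)$ is the only pair active at $0$. To start the earlier procedure, we need an independent choice with
\[
q_0+h_1^2=q_1=\dots=q_{r-1}=0,\qquad q_r\ne0,
\]
for a certain $r$ that is at most the multiplicity of this pair. If $h_1=0$, then $q_0$ is not split. Indeed, the squaring map of $G$ is $\sum\chi_i\chi_i'+\chi_0^2$, so if $q_0$ were split, a change of basis within this pair would lower $a_0$. Hence Lemma \ref{diag}(c) applies. If $h_1\ne0$, consider the nonempty locus where $q_1=\dots=q_{r-1}=0$ and $q_r\neq0$. For each $\bF_2$-linear form $l$, the function $q_0+l^2$ has the same differential as $q_0$. By Lemma \ref{diag}(a), it is nonzero at a general point $D$ of the locus. So $\sqrt{q_0(D)}$ is not in the $\bF_2$-span of the coordinates of $D$, and we may take it as the value of $h_1$.
\end{proof}

\subsection{Lower coefficients}
At an independent point, consider the linear forms
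\[
L_0=\sum_{i\in I_0}(\eta_iX_i-\xi_iY_i),\qquad L_j=\sum_{i\in I_j}\bigl(\eta_i^{p^j}X_i-\delta_i\xi_i^{p^j}Y_i\bigr)\quad(j\ge1).
\]

\begin{lemma}\label{rank}
The forms $L_0,\dots,L_{J-1}$ are linearly independent. For each $j<J$, except $j=0$ when $p\nmid\gamma_0$, there is an independent point with $f_0=\dots=f_{j-1}=0$ and $f_j\ne0$.
\end{lemma}
\begin{proof}
Suppose that there is a nontrivial relation, and let $j$ be the least index in it. If a nondiagonal pair is active at $0$, its variables $Y_i$ occur only in $L_0$, and so $j\ne0$. Take the pair active at $j$ with the largest $a$, and let $m$ be its multiplicity. It is dominant at all its nonzero active indices in $[j,J)$, except perhaps the last. So it has at most $m$ active indices in $[j,J)$ if $j>0$. If $j=0$, it is diagonal and has at most $m+1\le2m$ of them. Restricting the relation to the variables of this pair contradicts Moore's determinant.

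Omit $f_0$ if $p\nmid\gamma_0$. After changing the signs of the $Y_i$ with $\delta_i=0$, the form $L_j$ is the differential of $f_j$. (A diagonal pair contributes to $f_0$ only when $p=2$.) So $(f_j)_{j<J}$ is a smooth map on the set of independent points. Its image is open and contains $0$ by Proposition \ref{leading}. The second claim follows.
\end{proof}

\begin{proposition}\label{lift}
Let $J'\le J$, and fix an independent zero of $f_0,\dots,f_{J'-1}$. For $j<J'$, let $\Omega_j^*$ be a series of degree less than $p^j\gamma_j$, lying in $F^p$ if $j=0$ and in $F_0$ otherwise. Then there are generators with these leading coefficients such that $\Omega_j=\Omega_j^*$ for all $j<J'$.
\end{proposition}
\begin{proof}
Suppose that $\deg(\Omega_j-\Omega_j^*)\le p^j\gamma_j-s$ for all $j<J'$. For $s=1$ this holds with any generators that have the given leading coefficients. Call $j$ \emph{relevant} if the exponent $s-p^j\gamma_j$ can occur in $\Omega_j-\Omega_j^*$, that is, if it is divisible by $p$ when $j=0$, and prime to $p$ when $j\ge1$.

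Add $X_it^{s-a_i}$ to $\beta_i$ and $-a_i^{-1}Y_it^{s-b_i}$ to $\beta_i'$, using only the variables that occur in some relevant $L_j$. The new generators lie in $F_0$. Indeed, if $j\ge1$ is relevant and $i\in I_j$, then $s-a_i\equiv s-p^j\gamma_j\not\equiv0\pmod p$. If $0$ is relevant and $i\in I_0$, then $s-a_i\equiv b_i$ and $s-b_i\equiv a_i\pmod p$, and $b_i<e^*$. No $\beta_i'$ with $b_i=e^*$ is altered.

The degrees of the changes in $\alpha_i$, $\alpha_i'$ and $\partial\kappa$ are at most $a_i-s$, $b_i-s$ and $a_0-s$. These series enter the $\Omega_j$ only through $p$th powers, so their changes affect only degrees below $p^j\gamma_j-s$. It follows that, for relevant $j$, the coefficient of $t^{s-p^j\gamma_j}$ in $\Omega_j$ changes by $L_j(X,Y)$. No term of higher degree changes in any $\Omega_j$. By Lemma \ref{rank}, we can choose $X,Y$ so that the hypothesis holds for $s+1$. The process converges $t$-adically.
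\end{proof}

\subsection{Proof of Theorem \ref{classify}}
Let $M/K$ have the given filtration. By Proposition \ref{leading}, $d_j=\gamma_j$ for some $j\le J$. So \eqref{chain} gives $B\ge\max S_J>u_M$. In particular, the remaining break of a $G$-extension containing $M$ is its largest break. Also $B$ equals $\phi(d_0)$ or some $d_j$ with $1\le j\le J$, and so lies in $S_0\cup\dots\cup S_J$. By Theorem \ref{main}, the stated conditions are necessary.

Conversely, solutions always exist, because $k$ is algebraically closed. By Theorem \ref{main}, it is enough to realize as $B$ each $w\ge\max S_J$ that lies in some $S_j$ with $j\le J$. Let $x$ be the integer with $w=\phi(x)$ if $j=0$, and $w=x/p^j$ if $j\ge1$.

If $x=p^j\gamma_j$, take an independent point with $f_0=\dots=f_{j-1}=0$ and $f_j\ne0$. It is provided by Lemma \ref{rank}, or by Proposition \ref{leading} if $j=J$. Use Proposition \ref{lift} to make $\Omega_0=\dots=\Omega_{j-1}=0$.

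If $x<p^j\gamma_j$, then $j<J$. Use Propositions \ref{leading} and \ref{lift}, with $J'=J$, to make $\Omega_j=t^{-x}$ and $\Omega_{j'}=0$ for the other $j'<J$.

In both cases \eqref{chain} shows that $B=w$. \qed

\section{Application}\label{app}
For odd $p$, Elder and Keating \cite{EK} proved a converse to the Hasse-Arf theorem by constructing extensions in characteristic $p$. They left residue characteristic $2$ as an open question. By \cite{elder}, fields of characteristic $2$ cannot supply an example for $D_8$. The break $e^*$ supplies the missing examples.

\begin{theorem}
Let $G$ be a nonabelian group that is the Galois group of a totally ramified extension of local fields of residue characteristic $2$. Then some such $G$-extension has a nonintegral upper break. If $G$ is a $2$-group, the base field may be taken to be a finite extension of $\bQ_2$.
\end{theorem}
\begin{proof}
Write $G=P\rtimes C_m$, with $P$ a $2$-group and $m$ odd. If all upper breaks of the given extension are integers, then all its lower breaks are divisible by $m$. By \cite[Chapter IV, Proposition 9]{serre}, $C_m$ then acts trivially on the graded pieces of $P$, and hence on $P$. So we may assume that $G=P\times C_m$.

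Let $K$ be the completed maximal unramified extension of $\bQ_2(2^{1/e})$, with $e$ to be chosen. Every finite Galois extension of $K$ descends, with its group and filtration, to a totally ramified extension of some finite extension of $\bQ_2$. The field $K$ has a $C_m$-extension. The maximal pro-$2$ quotient of $\Gamma$ is free of infinite rank, so a surjection from $\Gamma$ onto a quotient of $P$ lifts to a surjection onto $P$. Upper breaks of a Galois subextension are upper breaks of the whole extension. We may therefore replace $G$ by a minimal nonabelian quotient of $P$. Then $[G,G]$ has order $2$ and contains the only central involution.

If $G$ has no other involution, it is generalized quaternion, and hence is $Q_8$. Remark \ref{onebreak} with $u=1$ gives the break $3/2$.

Otherwise, let $\sigma\in A=G/[G,G]$ be the image of a noncentral involution, and let $\sigma'\in A$ pair nontrivially with it. Let $\chi_1$ and $\chi_1'$ be given by pairing with $\sigma$ and $\sigma'$. The commutator pairing minus $\chi_1\wedge\chi_1'$ has $\sigma$ in its radical, so we may choose the other $\chi_i,\chi_i'$ in \eqref{group} to vanish on $\sigma$. Since $\sigma$ lifts to an involution, $\chi_0(\sigma)=0$ as well. Put $A'=A/\{1,\sigma\}$. Then $\chi_1'$ gives an isomorphism $A\cong A'\times\bF_2$.

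Take any $A'$-extension of $k((t))$, let $u'$ be its largest break, and choose $e>u'$. By Lemma \ref{compare}, $K$ has an $A'$-extension with the same breaks. Let $M$ be its compositum with $K(\sqrt\pi)$, with $\chi_1'=c$ and $\beta_1'=0$. Then $u_M=e^*=2e$ and $d_0\le2u'<e^*$. For $j\ge1$, the term $\beta_1\lambda^{-2^j}$ determines the degree of $\Omega_j$. Theorem \ref{main} now gives a $G$-extension with the break $B=2e+u(\chi_1)/2$. This is not an integer, because $u(\chi_1)$ is odd.
\end{proof}

\section*{Correction to the statement of Theorem \ref{cube}}
One entry in the statement of Theorem \ref{cube} must be amended. When $u_2=e^*$, the group $G^{u_2}$ is not cyclic, and $G\cong M(p^3)$, the correct value is $d=pu_1$, not $d=0$. This is the value proved in \eqref{boundary}. The other entries and the other theorems are unaffected.

\end{document}
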